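\documentclass[12pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\def\PP{{\mathbb P}}
\def\Ocal{{\mathcal O}}
\def\Vcal{{\mathcal V}}
\def\Kbar{{\bar K}}
\def\Gal{\mathrm{Gal}}
\def\PGL{\mathrm{PGL}}
\def\GL{\mathrm{GL}}
\def\Aut{\mathrm{Aut}}
\def\Conj{\mathrm{Conj}}
\def\Tw{\mathrm{Twist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{bezout}{B\'ezout's Theorem}
\newtheorem*{hermite}{Hermite's Theorem}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Twists with good reduction]{A short proof of the dynamical Shafarevich theorem for twists}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\phi$ be an endomorphism of $\PP^n$ of degree $d\geq 2$ over a number field $K$. Stout proved that only finitely many twists of $\phi$ have good reduction outside a given finite set $S$ of places. We give a short proof which relies only on the classical theorems of B\'ezout and Hermite. It also bounds the number of such twists in terms of $K$, $S$, $n$ and $d$ alone.
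\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Fix a number field $K$ and a finite set $S$ of its places, containing the Archimedean ones. A theorem of Shafarevich type asserts that, up to isomorphism over $K$, only finitely many objects of some kind have good reduction outside $S$. The models are the theorem of Shafarevich on elliptic curves and that of Faltings \cite{Faltings} on abelian varieties.

No such statement holds for all endomorphisms of $\PP^n$ of a given degree, as the maps $z^2+c$ with $c$ an integer already show. Finiteness has been recovered under stronger notions of good reduction by Szpiro and Tucker \cite{SzpiroTucker}, Petsche \cite{Petsche}, Szpiro and West \cite{SzpiroWest} and Silverman \cite{SilvermanShaf} on $\PP^1$, and by Juul, Krieger, Looper and Mavraki \cite{JKLM} on $\PP^n$.

Silverman asked in \cite[Chapter 3]{SilvermanModuli} whether ordinary good reduction suffices within a single geometric conjugacy class. Write $\phi^f=f\circ\phi\circ f^{-1}$, and let $[\psi]_K$ be the $\PGL_{n+1}(K)$-conjugacy class of a morphism $\psi$ over $K$. The \emph{twists} of $\phi$ are the elements of
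\begin{equation*}
\Tw(\phi/K)=\{[\phi^f]_K \mid f\in\PGL_{n+1}(\Kbar),\ \phi^f\text{ is defined over }K\}.
\end{equation*}
Stout \cite{Stout} answered the question by proving the finiteness assertion of the following theorem, which we reprove here.

\begin{thm}\label{MainThm}
For every morphism $\phi:\PP^n\rightarrow\PP^n$ over $K$ of degree $d\geq 2$, the set
\begin{equation*}
\Vcal(S)=\{[\psi]_K\in\Tw(\phi/K)\mid \psi\text{ has good reduction outside }S\}
\end{equation*}
is finite. Its cardinality is bounded in terms of $K$, $S$, $n$ and $d$ only.
\end{thm}

Stout's proof attaches a decomposable form to a finite set of preperiodic points of each twist. It uses the finiteness theorem of Evertse and Gy\H{o}ry for decomposable forms \cite{EvertseGyory}, the Zariski density of preperiodic points \cite{Fak}, the existence of global minimal models \cite{PetscheStout}, and a lemma of Petsche, Szpiro and Tepper \cite{PST}. It enlarges $S$ in a way that depends on $\phi$, and so does not give the uniform bound.

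The proof below quotes none of these results. A conjugacy from $\phi$ to $\psi$ is given by a matrix $A$ with $\Psi\circ A=A\circ\Phi$, where $\Phi$ and $\Psi$ are homogeneous lifts. The left side has degree $d$ in $A$ and the right side is linear, so \emph{this equation has no solution at infinity}. Over $\Kbar$, this shows that it has at most $d^{(n+1)^2}$ solutions. Over a residue field, it shows that the solutions are integral at a place of good reduction, and it follows that they are unramified there if the residue characteristic is large. Hermite's theorem then puts all the conjugacies in one number field, and the pigeonhole principle finishes the proof.

Counting twists by Hermite's theorem is a standard method. Javanpeykar and Loughran use it for complete intersections \cite[Theorem 4.10]{JL}, and our last step is the one used for finite sets of points in \cite[Sublemma 8]{SilvermanShaf} and in \cite{JKLM}. The facts about conjugacies that we need also have precedents. Integrality is \cite[Lemma 6]{PST}. Finiteness of the automorphism group is proved in \cite{PST} from the density of preperiodic points, and by Levy \cite{Levy} from geometric invariant theory; Levy also bounds its order uniformly. Levy, Manes and Thompson \cite{LMT} bound the degree of the field of definition of a conjugacy. For $n=1$, Faber, Manes and Viray \cite{FMV} show that conjugacies form a finite scheme and that they stay distinct under reduction at almost all places. The contribution of this paper is to obtain everything that is needed, in every dimension and in a few lines, from the single observation above, and to apply it to Silverman's question.

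\section{Preliminaries}\label{Preliminaries}

Throughout, $n\geq 1$ and $d\geq 2$ are fixed, and
\begin{equation*}
N=d^{(n+1)^2}.
\end{equation*}

\subsection{Review of morphisms of projective space.}
A \emph{homogeneous map} over a field $k$ is an $(n+1)$-tuple $\Phi$ of forms of degree $d$ in $k[X_0,\ldots,X_n]$. It is \emph{nonsingular} if its only zero in $\bar k^{n+1}$ is the origin. A morphism $\PP^n\rightarrow\PP^n$ of degree $d$ over $k$ is given by a nonsingular homogeneous map over $k$, called a \emph{lift}, which is unique up to a scalar.

A projective variety of positive dimension meets every hyperplane \cite[Theorem I.7.2]{Hartshorne}, so B\'ezout's theorem \cite[\S 8.4]{Fulton} takes the following form.

\begin{bezout}
If $r$ forms of degree $d$ in $r+1$ variables have no common zero on some hyperplane of $\PP^r(\Kbar)$, then they have at most $d^r$ common zeros in $\PP^r(\Kbar)$.
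\end{bezout}

\subsection{Review of conjugacies.}
For nonsingular homogeneous maps $\Phi,\Psi$ over $\Kbar$, put
\begin{equation*}
\Conj(\Phi,\Psi)=\{A\in\GL_{n+1}(\Kbar)\mid \Psi\circ A=A\circ\Phi\}.
\end{equation*}
If $\Phi,\Psi$ are lifts of $\phi,\psi$ and $\psi=\phi^f$, then $f$ is represented by an element of $\Conj(\Phi,\Psi)$. Indeed, any matrix $A$ representing $f$ satisfies $\Psi\circ A=cA\circ\Phi$ for some $c\in\Kbar^\times$, and we may replace $A$ by $\lambda A$, where $\lambda^{d-1}=c^{-1}$.

For $f\in\PGL_{n+1}(\Kbar)$, let $K(f)$ be the field generated over $K$ by the ratios of the nonzero entries of a matrix representing $f$. An element of $\Gal(\Kbar/K)$ fixes $f$ exactly when it is the identity on $K(f)$. Hence $[K(f):K]$ is the number of Galois conjugates of $f$, and a Galois invariant $f$ lies in $\PGL_{n+1}(K)$.

\subsection{Review of reduction and ramification.}
Let $v$ be a non-Archimedean place of $K$ and $w$ a place of $\Kbar$ above it. We write $\Ocal_w\subset\Kbar$ for the valuation ring, $k_w$ for its residue field, and a tilde for reduction. A homogeneous map has \emph{nonsingular reduction} at a place if its coefficients are integral there and the reduced map is nonsingular.

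\begin{dfn}[{\cite[\S 2]{Stout}}]
A morphism $\phi$ over $K$ has \emph{good reduction} at $v$ if, for some $g\in\PGL_{n+1}(K)$, the morphism $\phi^g$ has a lift over $K$ with nonsingular reduction at $v$.
\end{dfn}

Both $g$ and the lift may depend on $v$. The \emph{inertia group} $I_w$ consists of the $\sigma\in\Gal(\Kbar/K)$ which preserve $\Ocal_w$ and act trivially on $k_w$. A finite extension of $K$ in $\Kbar$ is unramified at $v$ if and only if it is fixed pointwise by $I_w$ for every $w$ above $v$. Our one arithmetic finiteness theorem is the following \cite[Theorem III.2.13]{Neukirch}.

\begin{hermite}
Only finitely many extensions of $K$ in $\Kbar$ of a given degree are unramified outside a given finite set of places.
\end{hermite}

\section{A ramification result.}\label{RamificationSection}

\begin{lem}\label{Matrices}
Let $\Phi,\Psi$ be nonsingular homogeneous maps over $\Kbar$.
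\begin{enumerate}[(a)]
\item The set $\Conj(\Phi,\Psi)$ has at most $N$ elements.
\item If $\Phi$ and $\Psi$ have nonsingular reduction at $w$, then $\Conj(\Phi,\Psi)$ is contained in $\GL_{n+1}(\Ocal_w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_0,\ldots,e_n$ be the standard basis vectors, and consider the system
\begin{equation}\label{System}
\Psi(Me_j)=t^{d-1}M\Phi(e_j),\qquad j=0,\ldots,n.
\end{equation}
It consists of $(n+1)^2$ homogeneous equations of degree $d$ in the $(n+1)^2$ entries of a matrix $M$ and one further variable $t$. Every $A\in\Conj(\Phi,\Psi)$ gives a solution $(M,t)=(A,1)$. Over any field,
\begin{equation}\label{Infinity}
\text{if $\Psi$ is nonsingular, a solution of \eqref{System} with $t=0$ has $M=0$,}
\end{equation}
because each column $Me_j$ is then a zero of $\Psi$.

(a) By \eqref{Infinity}, the system has no projective solution on the hyperplane $t=0$. By B\'ezout's theorem it has at most $N$ projective solutions.

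(b) Let $A\in\Conj(\Phi,\Psi)$, and let $a$ be an entry of $A$ with $|a|_w$ maximal. If $|a|_w>1$, then $(a^{-1}A,a^{-1})$ is a solution of \eqref{System} over $\Ocal_w$. Its reduction has $t=0$ and $M\neq 0$, contradicting \eqref{Infinity} for $\tilde\Phi,\tilde\Psi$ over $k_w$. So $A$ has entries in $\Ocal_w$. The same holds for $A^{-1}$, which lies in $\Conj(\Psi,\Phi)$.
\end{proof}

\begin{prop}\label{Unramified}
Let $\phi$ and $\psi=\phi^f$ be morphisms of degree $d$ over $K$, where $f\in\PGL_{n+1}(\Kbar)$.
\begin{enumerate}[(a)]
\item We have $[K(f):K]\leq N$.
\item If $\phi$ and $\psi$ have good reduction at a place $v$ of residue characteristic $p>N$, then $K(f)/K$ is unramified at $v$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose lifts $\Phi,\Psi$ over $K$, and represent $f$ by $A\in\Conj(\Phi,\Psi)$. All Galois conjugates of $A$ lie in $\Conj(\Phi,\Psi)$, so (a) follows from Lemma \ref{Matrices}(a).

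For $g,h\in\PGL_{n+1}(K)$, replacing $(\phi,\psi,f)$ by $(\phi^g,\psi^h,hfg^{-1})$ does not change $K(f)$. In (b) we may therefore assume that $\Phi$ and $\Psi$ have nonsingular reduction at $v$. Let $w$ lie above $v$, let $\sigma\in I_w$, and put $B=A^{-1}\sigma(A)$. By Lemma \ref{Matrices}(b) we have $A\in\GL_{n+1}(\Ocal_w)$, so $B$ is integral and reduces to the identity matrix $I$. Also $B$ belongs to the group $\Conj(\Phi,\Phi)$, whose order $m$ is at most $N$. Thus
\begin{equation*}
(B-I)(I+B+\cdots+B^{m-1})=B^m-I=0.
\end{equation*}
The second factor reduces to $mI$, so it is invertible because $m<p$. Hence $B=I$, and $\sigma$ fixes $f$.
\end{proof}

\section{Main Theorem}\label{MainSection}

Let $T$ be the union of $S$ and the set of places of residue characteristic at most $N$. Let $L$ be the compositum of all extensions of $K$ in $\Kbar$ of degree at most $N$ which are unramified outside $T$. The extension $L/K$ is Galois, it depends only on $K$, $S$, $n$ and $d$, and it is finite by Hermite's theorem. Theorem \ref{MainThm} therefore follows from the next statement.

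\begin{thm}\label{MainTheorem}
For every morphism $\phi:\PP^n\rightarrow\PP^n$ over $K$ of degree $d\geq2$, at most $N^{[L:K]}$ twists of $\phi$ have good reduction outside $S$.
\end{thm}

\begin{proof}
We may suppose that $\Vcal(S)$ is nonempty. Replacing $\phi$ by one of its twists does not change $\Vcal(S)$, so we may suppose that $\phi$ itself has good reduction outside $S$. By Lemma \ref{Matrices}(a), the group $\Aut(\phi)=\{g\in\PGL_{n+1}(\Kbar)\mid\phi^g=\phi\}$ has at most $N$ elements.

For each class in $\Vcal(S)$, choose $f$ such that $\phi^f$ represents it. Proposition \ref{Unramified} gives $f\in\PGL_{n+1}(L)$. Since $\phi$ and $\phi^f$ are defined over $K$, we have $\phi^{\sigma(f)}=\phi^f$ for all $\sigma\in\Gal(L/K)$. We thus obtain a function
\begin{equation*}
c_f:\Gal(L/K)\rightarrow\Aut(\phi),\qquad c_f(\sigma)=f^{-1}\sigma(f).
\end{equation*}
There are at most $N^{[L:K]}$ functions between these two sets, so it is enough to show that $c_f$ determines the class. If $c_f=c_g$, then for every $\sigma$
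\begin{equation*}
\sigma(gf^{-1})=g\,c_g(\sigma)\,c_f(\sigma)^{-1}f^{-1}=gf^{-1}.
\end{equation*}
So $gf^{-1}$ lies in $\PGL_{n+1}(K)$. It conjugates $\phi^f$ to $\phi^g$, and therefore $[\phi^f]_K=[\phi^g]_K$.
\end{proof}

\begin{rem}
The arithmetic input cannot be weakened, since Hermite's theorem already follows from Theorem \ref{MainThm} for the maps $\phi=(X_0^2:\cdots:X_n^2)$. Let $E/K$ be a field extension of degree $n+1$. Squaring on the $K$-vector space $E\cong K^{n+1}$ defines a twist $\psi_E$ of $\phi$, because $E\otimes_K\Kbar\cong\Kbar^{n+1}$ as algebras. If $E$ is unramified at $v$, then its ring of $v$-integers modulo the prime of $v$ is a product of finite fields, so squaring has nonsingular reduction in a basis of that ring. Finally, the critical locus of $\psi_E$ consists of $n+1$ hyperplanes, which $\Gal(\Kbar/K)$ permutes as it permutes the $K$-embeddings $E\rightarrow\Kbar$. Hence $[\psi_E]_K$ determines $E$ up to isomorphism, and the finiteness of $\Vcal(S)$ implies that only finitely many such $E$ are unramified outside $S$.
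\end{rem}

\end{document}
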